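# An elementary proof that pinched convex hypersurfaces are compact or flat

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Hamilton's theorem that a convex hypersurface with pinched principal curvatures is compact unless it is a hyperplane. The proof follows the unit normal along the gradient lines of a height function and integrates one inequality in one variable. It applies to $C^2$ hypersurfaces in every dimension $n\ge 2$, and it needs neither strict convexity nor a curvature bound.

## 1. Introduction

A *convex hypersurface* is a connected $C^2$ hypersurface $M\subset\mathbb R^{n+1}$ which is the boundary of a closed convex set with nonempty interior. Let $\nu$ be its outward unit normal. The shape operator $A=d\nu$ is symmetric, and its eigenvalues $0\le\kappa_1\le\dots\le\kappa_n$ are the principal curvatures.

**Theorem.** *Let $M\subset\mathbb R^{n+1}$, $n\ge2$, be a convex hypersurface. Suppose that $\kappa_1\ge\alpha\kappa_n$ on $M$ for some constant $\alpha>0$. Then $M$ is compact or a hyperplane.*

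The mean curvature $H=\operatorname{tr}A$ satisfies $\kappa_n\le H\le n\kappa_n$, so it is equivalent to assume $\kappa_1\ge\varepsilon H$ for some $\varepsilon>0$.

### Previous proofs

The earlier proofs known to us follow two routes.

*Quasiconformal maps.* Hamilton [3] proved the theorem for smooth, strictly convex $M$. If $M$ is noncompact, he makes a conformal change to a complete metric of finite volume. He then shows that this is incompatible with the Gauss map being a quasiconformal map into a hemisphere.

Ni [6] gave a detailed alternative proof along this route, again for strictly convex $M$. It is the simplest complete proof we know in the literature. It writes $M$ as a graph and proves that Hamilton's metric is complete. It bounds the volume of that metric using the coarea formula and Kubota's inequality. Finally, it pulls back an $L^n$ Poincaré inequality by the Gauss map and applies it to cutoff functions.

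*Mean curvature flow.* Bourni, Langford and Lynch [1] proved the theorem for smooth, weakly convex $M$ of bounded curvature. They use a local umbilic estimate, blow-up arguments, the differential Harnack inequality, and the nonexistence of pinched translators and expanders. For $n\ge3$, Cheng and Lu [2] removed the curvature bound from this approach by constructing a flow from pinched initial data of possibly unbounded curvature.

### What is new

The contribution of this note is the proof. It uses no partial differential equation, conformal change of metric, volume estimate or integration over $M$. Beyond calculus, it needs only the existence of integral curves of a $C^1$ vector field. The Gauss map is never inverted, so flat points need no separate treatment. The theorem as stated contains both the main theorem of [1] and Hamilton's original theorem.

The idea is as follows. Let $w$ be a limit of normals at infinity. By convexity, the Gauss image $\nu(M)$ avoids an open spherical cap whose boundary passes through $w$. Pinching forces the Gauss image to approach any such cap in a sharp corner at $w$. This is the key estimate (4) below. The cap can therefore be turned and resized about $w$ without ever meeting $\nu(M)$. When $n\ge2$, the caps obtained in this way cover the whole sphere except $\pm w$.

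The focus on the Gauss map is Hamilton's. Inequality (2) is the infinitesimal form of $\delta$-monotonicity, and its use here was suggested by the work of Kovalev [4] and Kovalev–Maldonado [5]. Observation (3) is the classical reason that the Gauss image of a noncompact convex hypersurface lies in a hemisphere; see Wu [8]. The proof invokes no result from these papers.

## 2. Proof of the theorem

Since tangent hyperplanes support a convex set,
$$
\langle y-x,\nu(x)\rangle\le0\qquad\text{for all }x,y\in M. \tag{1}
$$
Pinching gives, for every tangent vector $\xi$,
$$
\langle A\xi,\xi\rangle\ \ge\ \alpha\kappa_n|\xi|^2\ \ge\ \alpha\,|\xi|\,|A\xi|. \tag{2}
$$
Call $u\in\mathbb R^{n+1}$ a *recession vector* if $u=\lim y_j/t_j$ for some $y_j\in M$ and $t_j\to+\infty$. Putting $y=y_j$ in (1), dividing by $t_j$ and passing to the limit gives
$$
\langle u,\nu\rangle\le0\quad\text{on }M,\qquad\text{for every recession vector }u. \tag{3}
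$$

Assume that $M$ is not compact. We show that it is a hyperplane.

### Step 1. A normal at infinity

Since $M$ is closed, it is unbounded. Choose $x_j\in M$ with $|x_j|\to\infty$ such that the unit vectors $x_j/|x_j|$ and $\nu(x_j)$ converge, say to $e_0$ and $w$ respectively.

By (3), $\langle e_0,\nu\rangle\le0$ on $M$, and hence $\langle e_0,w\rangle\le0$. By (1), $\langle x_j-x_1,\nu(x_j)\rangle\ge0$. Dividing this by $|x_j|$ and passing to the limit gives $\langle e_0,w\rangle\ge0$. Thus $e_0\perp w$, and $e_0$ belongs to the set
$$
E=\bigl\{\,e\in w^\perp\setminus\{0\}\ :\ \langle w+e,\nu\rangle\le1\ \text{ on }M\,\bigr\}.
$$
So $E$ is nonempty. It is closed in $w^\perp\setminus\{0\}$, being defined by non-strict linear inequalities.

### Step 2. The inequality defining $E$ improves itself

*Let $e\in E$ and $c=\min\{1,\alpha|e|\}$. Then*
$$
\langle w+e,\nu(x)\rangle\ \le\ 1-c\,|\nu(x)-w|\qquad\text{for all }x\in M. \tag{4}
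$$

Put $v=w+e$ and fix $x\in M$. The right side of (4) is at least $-1$, so we may assume that $\langle v,\nu(x)\rangle>-1$.

Let $\gamma$ be the integral curve, with $\gamma(0)=x$, of the tangent vector field $v-\langle v,\nu\rangle\nu$. This field is $C^1$ and bounded, and $M$ is closed, so $\gamma(t)$ exists for all $t\ge0$. Write
$$
N(t)=\nu(\gamma(t)),\qquad f(t)=\langle v,N(t)\rangle,\qquad\text{so that}\qquad\gamma'=v-fN .
$$
Since $N'=A\gamma'$ is orthogonal to $N$, inequality (2) gives
$$
f'=\langle v,N'\rangle=\langle\gamma',A\gamma'\rangle\ \ge\ \alpha\,|\gamma'|\,|N'| .
$$
In particular $f$ is nondecreasing. Since $e\in E$, we have $-1<f(0)\le f\le1$, and therefore
$$
|\gamma'|^2=1+|e|^2-f^2\ \ge\ |e|^2 .
$$
Hence $f'\ge c|N'|$, and so $c\int_0^\infty|N'|\,dt\le1-f(0)$. It follows that $N(t)$ converges to a unit vector $N_\infty$ with
$$
c\,|\nu(x)-N_\infty|\ \le\ 1-\langle v,\nu(x)\rangle. \tag{5}
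$$

It remains to show that $N_\infty=w$. Let $f_\infty=\lim f\in(-1,1]$. The velocity $\gamma'(t)$ tends to $u=v-f_\infty N_\infty$. Thus $\gamma(t)/t\to u$, and $u$ is a recession vector. Applying (3) at the points $x_j$ and letting $j\to\infty$, we get
$$
0\ \ge\ \langle u,w\rangle=1-f_\infty\langle N_\infty,w\rangle .
$$
Since $-1<f_\infty\le1$ and $|\langle N_\infty,w\rangle|\le1$, this forces $f_\infty=\langle N_\infty,w\rangle=1$. So $N_\infty=w$, and (5) becomes (4).

### Step 3. Connectedness

Let $e$ and $c$ be as in Step 2, and let $\tilde e\in w^\perp\setminus\{0\}$ satisfy $|\tilde e-e|<c$. Since $\tilde e-e\perp w$, estimate (4) and the Cauchy–Schwarz inequality give
$$
\langle w+\tilde e,\nu\rangle=\langle w+e,\nu\rangle+\langle\tilde e-e,\nu-w\rangle\ \le\ 1\qquad\text{on }M .
$$
So $E$ is also open in $w^\perp\setminus\{0\}$. Because $n\ge2$, the set $w^\perp\setminus\{0\}$ is connected. Hence $E=w^\perp\setminus\{0\}$.

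For each $x\in M$, the linear function $e\mapsto\langle e,\nu(x)\rangle$ is therefore bounded above on $w^\perp$, so it vanishes there. That is, $\nu=\pm w$ at every point. The height function $\langle\,\cdot\,,w\rangle$ then has zero differential on $M$, and it is constant because $M$ is connected. Thus $M$ lies in a hyperplane. Being open and closed in that hyperplane, $M$ equals it. $\qquad\blacksquare$

## 3. Remarks

**The hypotheses.** The assumption $n\ge2$ is used only for the connectedness of $w^\perp\setminus\{0\}$. For a parabola in the plane, Steps 1 and 2 remain valid, and $E$ is one of the two half-lines of $w^\perp\setminus\{0\}$. The connectedness of $M$ is used only in the last paragraph of the proof. Without it, the same argument shows that the only further noncompact example is a pair of parallel hyperplanes.

**Immersed hypersurfaces.** Hamilton's theorem is sometimes stated for a smooth, complete, connected, oriented immersed hypersurface with $\kappa_1\ge\alpha\kappa_n\ge0$. This version reduces to the one above in the standard way. If $A\equiv0$, the hypersurface is a hyperplane. Otherwise, pinching and the Gauss equation show that its sectional curvatures are nonnegative everywhere and positive at some point. Sacksteder's theorem [7] says that a smooth, complete, connected, oriented immersed hypersurface of $\mathbb R^{n+1}$, $n\ge2$, with these curvature properties is embedded as the boundary of a closed convex set with nonempty interior. The theorem above then applies. This reduction is not needed for the main theorem of [1], in which $M$ bounds a convex set by hypothesis.
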